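# A short proof of the Barbe–McCormick expansion for infinite weighted sums of heavy-tailed random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick obtained higher-order expansions for the tail of $\sum c_iX_i$ and its derivatives, uniformly in the weights, when the $X_i$ are i.i.d. with smoothly varying tails. We prove their theorem using one exact identity and one application of Taylor's formula. The proof needs no induction and no separate treatment of signs or of non-smooth laws, and it assumes less. A supplement shows that the classical summability condition for the first-order asymptotics suffices for the whole expansion.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. Suppose that $\bar F(x)=\mathbb P(X>x)$ is regularly varying of index $-\alpha<0$, and put $\bar F_-(x)=\mathbb P(-X>x)$. For a real sequence $c=(c_i)$, write
$$
Y_i=c_iX_i,\qquad S=\sum_iY_i,\qquad S_i=\sum_{j\ne i}Y_j,\qquad T=\sum_i|Y_i|,
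$$
$$
h_i(x)=\mathbb P(Y_i>x),\qquad \bar G(x)=\mathbb P(S>x).
$$
Fix integers $k,m\ge0$ with $m<\alpha$, and put $n=k+m$. We approximate the derivative $\bar G^{(k)}(t)$ by
$$
\mathcal E(t)=\sum_i\sum_{j=0}^m\frac{(-1)^j}{j!}\,\mathbb E[S_i^j]\;h_i^{(k+j)}(t).
$$
In the "Laplace character" notation of [4], this is $\sum_i\mathsf L_{G_c\natural \mathsf M_{c_i}F,m}(\overline{\mathsf M_{c_i}F})^{(k)}(t)$. The index set there is $\mathbb Z$, which makes no difference because the series converge absolutely.

Call a tail function $h$ *$n$-smooth* if it is $C^n$ near $\infty$ and $|h^{(n)}|$ is regularly varying of index $-\alpha-n$. The tails in the class $SR_{-\alpha,\omega}$ of [4] are those that are $\lfloor\omega\rfloor$-smooth and, for non-integer $\omega$, satisfy a further Hölder-type condition.

### Previous results

**Theorem BM** (Barbe and McCormick [4, Theorem 2.3.1]). *Let $\omega\ge1$, $\omega>n$ and $\bar F\in SR_{-\alpha,\omega}$. If negative weights are allowed, assume that $\bar F_-$ either vanishes eventually, or lies in $SR_{-\alpha,\omega}$ and satisfies $\bar F_-\asymp\bar F$. Let $0<\gamma<\min(1,\omega-n)$ and put*
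$$
p_0=\gamma\min\Big(\frac{\alpha}{\alpha+\omega},\frac12\Big),\qquad
N(c)=\max\Big\{\Big(\sum_i|c_i|^{p_0}\Big)^{1/p_0},\ 2^{\alpha/(\alpha+\omega)}\sup_i|c_i|\Big\}.
$$
*Then, as $t\to\infty$,*
$$
\bar G^{(k)}(t)=\mathcal E(t)+o\big(t^{-n}\bar F(t)\big)\tag{1}
$$
*uniformly over $N(c)\le1$. In particular, (1) holds for each $c$ with $N(c)<\infty$.*

For nonnegative weights, an integrability condition on the left tail is implicit in this statement. We discuss it in Section 3.

The proof in [4] occupies Sections 5–8 and has more than two dozen intermediate results. It first treats positive variables with a globally smooth law, by a double induction on $k$ and on the number of summands. Three further arguments then remove the sign and smoothness restrictions.

I know of no other proof of the full theorem. The expansions in [1, 5, 6, 8] concern finite sums, compound sums or special classes of tails. Bai and Zhang [3] adapt the induction of [4] to bound the density of $S$ when $\sum|c_i|^p<\infty$ for some $p<\alpha/(\alpha+2)$. They conjecture that this restriction can be relaxed.

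The first-order case $k=m=0$ is classical. Cline's condition for it is $\sum|c_i|^p<\infty$ for some $p\le1$ with $p<\alpha$; see [12, §4.5], and [11] for refinements.

### What is new

The main contribution is the proof, in Section 2, of the following result. It contains Theorem BM.

**Theorem 1.** *Let $0<p<\alpha/(\alpha+k+1)$, and let $\mathcal C$ be a set of real sequences with $\sum_i|c_i|^p\le1$. Assume:*

- **(S)** *$\bar F$ is $n$-smooth. If some $c\in\mathcal C$ has a negative entry, then $\bar F_-$ either vanishes eventually, or is $n$-smooth and $O(\bar F)$.*
- **(M)** *$\mathbb E|X|^{\max(m,p)}<\infty$. If $m=0$, one may assume instead that the variables $T$, for $c\in\mathcal C$, form a tight family.*

*Then all the functions $\bar G$, for $c\in\mathcal C$, are $C^k$ on a common half-line $[t_0,\infty)$, and (1) holds uniformly over $\mathcal C$.*

The idea is to select one large summand by a smooth partition of unity, and to let all $k$ derivatives fall on that summand. The cutoff is supported where the law of the summand is smooth. The other summands are never differentiated, so their number, signs and regularity cause no difficulty.

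Section 4, which is not needed for Theorem BM, changes the selection rule and reaches Cline's condition.

**Theorem 2.** *Theorem 1 holds for every $p\in(0,1]$ with $p<\alpha$.*

Several ingredients are familiar. Thresholds proportional to a power of $|c_i|$ appear in [4, Lemma 5.3.1]. Isolating one big jump and then applying Taylor's formula is standard for finite sums, as in [8]. The telescoping product below is the textbook construction of a partition of unity. Section 4 smooths the device, due to Asmussen and Kroese [2], of singling out the largest summand; that device was applied to the simulation of infinite series in [10].

## 2. Proof of Theorem 1

### 2.1. Preliminaries

We use three textbook facts about a function $f$ that is regularly varying of index $-\rho$ [7, §1.5].

- *Uniform convergence.* As $x\to\infty$, $f(\lambda x)/f(x)\to\lambda^{-\rho}$ locally uniformly in $\lambda>0$.
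- *Potter's bound.* Given $\varepsilon>0$, we have $f(\lambda x)\le2\max(\lambda^{-\rho+\varepsilon},\lambda^{-\rho-\varepsilon})f(x)$ whenever $x$ and $\lambda x$ are large enough.
- *Karamata's theorem.* If $\rho>1$, then $\int_x^\infty f\sim xf(x)/(\rho-1)$.

Let $h$ be an $n$-smooth tail. Integrating $h^{(n)}$ from infinity $n$ times recovers $h$, because the difference is a polynomial that tends to $0$. By Karamata's theorem, $h$ is therefore $j$-smooth and $h^{(j)}(x)=O(x^{-j}h(x))$ for every $j\le n$.

From now on $t$ is large. The meaning of "large", the constants $C$, and all $O$ and $o$ terms are uniform in $c\in\mathcal C$ and in $i$. Discard the zero weights and put
$$
a_i=|c_i|^p,\qquad\text{so that}\qquad |c_i|\le a_i,\quad \sum_ia_i\le1 .
$$
We have $h_i(y)=h(y/|c_i|)$, where $h$ is $\bar F$ or $\bar F_-$. By (S), there is a constant $A>0$ such that $h_i$ is $C^n$ on a neighbourhood of $[A|c_i|,\infty)$ and
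$$
|h_i^{(j)}(y)|\le C\,y^{-j}\,\bar F(y/|c_i|)\qquad(y\ge A|c_i|,\ \ 0\le j\le n).\tag{2}
$$

Assumption (M) is used only to obtain
$$
\delta(b):=\sup_{c\in\mathcal C}\mathbb E[T^m;\,T>b]\to0\qquad(b\to\infty).\tag{3}
$$
For $m=0$ this is tightness, which is either assumed or follows from $\mathbb ET^p\le\mathbb E|X|^p$. For $m\ge1$, the function $\phi(x)=(x^m-b^m/2)^+$ is convex on $[0,\infty)$ and vanishes at $0$. Since $\sum|c_i|\le1$, Jensen's inequality gives
$$
\mathbb E[T^m;T>b]\le2\,\mathbb E\phi(T)\le2\,\mathbb E\phi(|X|)\to0 .
$$
In particular, $T<\infty$ almost surely.

### 2.2. An exact formula

Fix a nondecreasing $C^\infty$ function $\chi$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Freeze $t$ and define
$$
\chi_i(y)=\chi\Big(\frac{y}{a_it}\Big),\qquad
W_i=\prod_{j<i}\big(1-\chi_j(Y_j)\big),\qquad
H_i(x)=\mathbb E[\chi_i(Y_i);\,Y_i>x].
$$
If $S>t/2$, then some $Y_j$ exceeds $a_jt/2$, so $\chi_j(Y_j)=1$. On this event, telescoping gives
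$$
\sum_iW_i\,\chi_i(Y_i)=1-\prod_j\big(1-\chi_j(Y_j)\big)=1 .
$$
Since $(W_i,S_i)$ is independent of $Y_i$, it follows that
$$
\bar G(x)=\sum_i\mathbb E\big[W_i\,H_i(x-S_i)\big]\qquad(x>t/2).\tag{4}
$$

To differentiate (4), we bound the derivatives of $H_i$. The hypothesis on $p$ gives $q:=(k+1)p/(1-p)<\alpha$. If $y\ge a_it/4$, then $y/|c_i|\ge|c_i|^{p-1}t/4\ge t/4$, so Potter's bound gives
$$
\bar F(y/|c_i|)\le2|c_i|^{(1-p)q}\,\bar F(t/4)\le Ca_i^{k+1}\bar F(t).
$$
Hence, by (2),
$$
|h_i^{(j)}(y)|\le Ca_i^{k+1}(a_it)^{-j}\bar F(t)\qquad(y\ge a_it/4,\ \ 0\le j\le k).\tag{5}
$$
Because $\chi_i$ vanishes below $a_it/4$, the function $H_i$ is $C^k$ on all of $\mathbb R$. It satisfies $0\le H_i\le h_i(a_it/4)$, and $H_i'=\chi_ih_i'$ if $k\ge1$. Also $|\chi_i^{(j)}|\le C(a_it)^{-j}$. So (5) and Leibniz's rule give
$$
\|H_i^{(l)}\|_\infty\le Ca_i^{k+1}(a_it)^{-l}\bar F(t)\le Ca_i\,t^{-l}\bar F(t)\qquad(0\le l\le k).\tag{6}
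$$
These bounds are summable in $i$. We may therefore differentiate (4) $k$ times in $x$ under the sum and the expectation. Thus $\bar G$ is $C^k$ on $(t/2,\infty)$, and
$$
\bar G^{(k)}(t)=\sum_i\mathbb E\big[W_i\,H_i^{(k)}(t-S_i)\big].
$$

Let $B$ be the event that $Y_j>a_jt/4$ for some $j$. By (5) and $m<\alpha$,
$$
\mathbb P(B)\le\sum_jh_j(a_jt/4)\le C\bar F(t)=o(t^{-m}).
$$
Off $B$ we have $W_i=1$ and $S_i\le t/4$ for every $i$. Moreover, $H_i=h_i$ on $[t/2,\infty)$. Using (6) on $B$, we conclude that
$$
\bar G^{(k)}(t)=\sum_i\mathbb E\big[h_i^{(k)}(t-S_i);\,B^c\big]+o\big(t^{-n}\bar F(t)\big).\tag{7}
$$

### 2.3. Taylor's formula

Let $Q_i(s)=\sum_{j=0}^m(-s)^jh_i^{(k+j)}(t)/j!$, so that $\mathcal E(t)=\sum_i\mathbb EQ_i(S_i)$.

**Lemma.** *Let $B$ be any event off which $S_i\le t/2$. Then, uniformly in $B$,*
$$
\Big|\mathbb E\big[h_i^{(k)}(t-S_i);B^c\big]-\mathbb EQ_i(S_i)\Big|\le Ca_i\,t^{-n}\bar F(t)\,\big(t^m\,\mathbb P(B)+o(1)\big).
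$$

*Proof.* Since $p<\alpha$, (2) and Potter's bound give
$$
|h_i^{(j)}(y)|\le Ca_i\,t^{-j}\bar F(t)\qquad(y\ge t/2,\ \ 0\le j\le n).\tag{8}
$$
Put $r=a_it^{-n}\bar F(t)$. Fix $b>0$ and let $t\ge b$. On $B$ we use the following consequence of (8):
$$
|Q_i(S_i)|\le Cr\,(t^m+T^m)\le Cr\,\big(2t^m+T^m\mathbf 1_{\{T>b\}}\big).
$$
Off $B$, Taylor's formula gives
$$
h_i^{(k)}(t-S_i)-Q_i(S_i)=\frac{(-S_i)^m}{m!}\big(h_i^{(n)}(y)-h_i^{(n)}(t)\big)
$$
for some $y$ between $t$ and $t-S_i$. (If $m=0$, take $y=t-S_i$.) Since $y\ge t/2$, (8) bounds this remainder by $CrT^m$.

If in addition $T\le b$, then $|y/t-1|\le b/t$. Uniform convergence for $h^{(n)}$, applied at the point $t/|c_i|\ge t$, then gives $h_i^{(n)}(y)=(1+o(1))h_i^{(n)}(t)$. (Both sides are zero if $h$ vanishes eventually.) So the remainder is $o(r)$ when $T\le b$.

Taking expectations, the left side of the lemma is at most
$$
Cr\,\big(t^m\,\mathbb P(B)+\delta(b)+o(1)\big)
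$$
for each fixed $b$, with $C$ independent of $b$. By (3), $\delta(b)$ can be made arbitrarily small. ∎

Apply the lemma to each term of (7). Since $\sum a_i\le1$ and $t^m\mathbb P(B)\to0$, we obtain (1) uniformly over $\mathcal C$. This proves Theorem 1. ∎

## 3. Theorem 1 contains Theorem BM

Take $p=p_0$, and let $\mathcal C$ be the set of sequences allowed in Theorem BM with $N(c)\le1$.

**The exponent.** We have $\gamma(\alpha+k+1)\le\alpha+k+\gamma<\alpha+\omega$. Therefore
$$
p_0\le\frac{\gamma\alpha}{\alpha+\omega}<\frac{\alpha}{\alpha+k+1}.
$$

**Condition (S).** This holds because $n\le\lfloor\omega\rfloor$. The Hölder-type condition is not needed.

**Condition (M).** This holds whenever $\bar F_-=O(\bar F)$, since $\max(m,p)<\alpha$. That covers both alternatives for signed weights.

For nonnegative weights, the printed statement in [4] omits a hypothesis on the left tail. The third remark after it refers to the assumption $\bar F_-=O(\bar F)$ and says that $\mathbb E|X|^m<\infty$ is enough. For $m\ge1$ this moment condition is exactly (M), and it is needed to define $\mathcal E$.

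For $m=0$ and a single nonnegative sequence, tightness just means that the series $S$ converges almost surely. Indeed, $\sum Y_i^+$ is always finite, because $\mathbb E(\sum Y_i^+)^p\le\mathbb E(X^+)^p<\infty$.

For $m=0$, the *uniform* statement does need a left-tail condition. To see this, let $k=0$ and $\bar F_-(x)\sim x^{-\beta}$ with $0<\beta<p$. Take one weight equal to $\theta=2^{-1/p}$ and $L$ weights equal to $\theta L^{-1/p}$, so that $N(c)\le1$. As $L\to\infty$, the sums $\sum Y_i^+$ remain tight, while $\min_iY_i\to-\infty$ in probability. So $\bar G(t)\to0$ for each fixed $t$, whereas $\mathcal E(t)\ge\bar F(t/\theta)$.

**A fixed sequence.** If $0<\lambda=N(c)<\infty$, apply Theorem 1 to $c/\lambda$. The values of $\bar G^{(k)}$ and $\mathcal E$ for $c$ at $t$ are $\lambda^{-k}$ times their values for $c/\lambda$ at $t/\lambda$. This gives the last assertion of Theorem BM.

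## 4. Supplement: proof of Theorem 2

Sections 2.1 and 2.3 used only $p\le1$ and $p<\alpha$, so we need only replace (7). We now select the largest summand, after a random perturbation that makes the choice smooth. Take $A$ large enough for the applications of Potter's bound below.

Let $U_1,U_2,\dots$ be i.i.d. with distribution function $\chi$, independent of the $X_j$. Put
$$
Z_j=(Y_j-A|c_j|)^+,\qquad \xi_j=Z_j/U_j,\qquad M_i=\sup_{j\ne i}\xi_j,\qquad R_i=\sum_{j\ne i}Z_j,
$$
with $\sup\emptyset=0$. Then $Z_j\le\xi_j\le4Z_j$, $M_i\le4R_i$ and $S_i\le A+R_i$.

**The exact formula.** On $\{S>A\}$ some $\xi_j$ is positive. Almost surely the $\xi_j$ are summable and the positive ones are distinct. So on this event exactly one index $i$ satisfies $\xi_i>M_i$. By independence,
$$
\bar G(x)=\sum_i\mathbb E\,H_{i,M_i}(x-S_i)\quad(x>A),\qquad\text{where }\ H_{i,u}(y)=\mathbb P(Y_i>y,\ \xi_i>u).\tag{9}
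$$
For every $u\ge0$ we have $H_{i,u}=h_i$ on $(A+u,\infty)$. For $u>0$,
$$
H_{i,u}(y)=\mathbb E\Big[\chi\Big(\frac{Y_i-A|c_i|}{u}\Big);\,Y_i>y\Big].
$$
As in Section 2.2, this function is $C^k$ on $\mathbb R$. With $\nu=\alpha+k+1$ and $0\le l\le k$, it satisfies
$$
\|H_{i,u}^{(l)}\|_\infty\le Cu^{-l}\,\bar F\Big(A+\frac{u}{4|c_i|}\Big)\le Ca_i\,t^{-l}\bar F(t)\,(1+t/u)^{\nu}.\tag{10}
$$
The first inequality follows from (2) and Leibniz's rule. The second uses Potter's bound twice:
$$
\bar F\Big(A+\frac u{4|c_i|}\Big)\le2(1+4t/u)^{\alpha+1}\bar F(t/|c_i|),\qquad \bar F(t/|c_i|)\le2a_i\bar F(t).
$$

**The exceptional event.** Let $B_i=\{R_i>t/16\}$, and note that $M_i>0$ on $B_i$. We claim that
$$
\mathbb E\big[(1+t/M_i)^\nu;\,B_i\big]=o(t^{-m}).\tag{11}
$$
Fix $\beta$ with $\max(m,p)<\beta<\alpha$. By (S), $\mathbb EZ_j^p\le Ca_j$ and $\mathbb EZ_j^\beta\le C|c_j|^\beta$. Hence $\mathbb ER_i^\beta\le C$, by Minkowski's inequality if $\beta\ge1$ and by subadditivity otherwise. So $\mathbb P(B_i)\le Ct^{-\beta}$.

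Next we use an exponential bound for truncated variables, of the kind in [9]. Since $e^{\min(z,1)}\le1+2z^p$ for $z\ge0$, there is a constant $K$ such that, for all $u>0$,
$$
\mathbb P(B_i,\ M_i\le u)\le e^{-t/(16u)}\prod_{j\ne i}\mathbb E\,e^{\min(Z_j/u,1)}\le\exp\Big(-\frac t{16u}+Ku^{-p}\Big).
$$
Because $u^{-p}\le1+1/u$, the right side is at most $e^Ke^{-t/(32u)}$ once $t\ge32K$. Thus $\mathbb P(B_i,\ t/M_i\ge v)\le e^Ke^{-v/32}$ for all $v>0$, and every moment of $t/M_i$ on $B_i$ is uniformly bounded.

Choose $\theta\in(m/\beta,1)$. Hölder's inequality bounds the left side of (11) by $C\,\mathbb P(B_i)^\theta\le Ct^{-\beta\theta}$. This proves (11).

**Conclusion.** Off $B_i$ we have $M_i\le t/4$ and $S_i\le t/4$. So for $x>3t/4$ we have $x-S_i>t/2>A+M_i$, and hence $H_{i,M_i}(x-S_i)=h_i(x-S_i)$.

On $(3t/4,\infty)$, the derivatives of order at most $k$ of the integrands in (9) are therefore controlled by (8) off $B_i$ and by (10) on $B_i$. By (11), these bounds are integrable and summable in $i$. So $\bar G$ is $C^k$ on that interval, and
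$$
\bar G^{(k)}(t)=\sum_i\mathbb E\big[h_i^{(k)}(t-S_i);\,B_i^c\big]+o\big(t^{-n}\bar F(t)\big).
$$
The lemma, with $B=B_i$, completes the proof. ∎

**Remarks.**

1. Take $k=1$ and $m=0$. Theorem 2 and (8) show that the density of $S$ is $O(\bar F(t)/t)$ uniformly over $\mathcal C$. For laws satisfying (S) and (M), this removes the restriction $p<\alpha/(\alpha+2)$ from the density decay estimate in [3].

2. Outside the range of Theorem 2, the series can diverge. For $p>1$, take $X\ge1$ and $c_i\propto1/i$. For $p\ge\alpha$, take $X\ge1$ with $\bar F(x)=x^{-\alpha}\log x$ for large $x$, and $c_i^\alpha\propto1/(i\log^2(i+1))$. Then $\sum_i\mathbb P(Y_i>1)=\infty$.
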